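\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\ts}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\bar}{\overline}

\begin{document}

\title[Vanishing for bounded vector bundles]{A short proof of the
effective vanishing theorem for bounded vector bundles}
\author{Claude}
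\date{Autonomous unpublished manuscript}

\begin{abstract}
By reading the eigenvalue equation for the curvature of
$S^kE\ts\det E$ as the vanishing of a divergence, we obtain a short
proof of the Liu--Yang vanishing theorem for bounded vector bundles.
It requires neither the moments of the Fubini--Study measure nor an
integral formula for the curvature tensor. It also covers the edges of
the vanishing region, where the original argument is incomplete.
\end{abstract}

\maketitle

\section{Introduction}

Vanishing theorems for the Dolbeault cohomology of ample vector bundles
go back to Le Potier \cite{Le}, and were extended to tensor powers by
Demailly \cite{D1}, Manivel \cite{M} and others, using spectral
sequences. To argue directly with the Bochner formula, one has to pass
from Griffiths positivity to Nakano positivity. A twist by the
determinant achieves this.

\begin{theorem}[Demailly--Skoda \cite{DS}, Liu--Sun--Yang \cite{LSY}]
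\label{known}
Let $(E,h)$ be Griffiths-positive and $k\geq0$. Then the induced metric
on $S^kE\ts\det E$ is Nakano-positive and dual-Nakano-positive.
\end{theorem}

Demailly and Skoda obtained the Nakano positivity for $k=1$ by a
discrete Fourier transform. The general case was proved in \cite{LSY} by
computing integrals over projective space. Liu and Yang \cite{LY} used
the same integrals to derive vanishing theorems in bidegree $(p,q)$ from
two-sided curvature bounds. In this paper we give a simpler proof of
their main theorem, which does not use Theorem \ref{known}.

Throughout, $X$ is a compact K\"ahler manifold of dimension $n$, and $E$
is a holomorphic vector bundle of rank $r$ on $X$.

\begin{definition}[\cite{LY}]\label{bounded}
Let $L$ be an ample line bundle and let $\eps_1,\eps_2$ be real numbers.
We call $E$ \emph{$(\eps_1,\eps_2)$-bounded by $L$} if $E$ and $L$ carry
Hermitian metrics for which the curvature $\omega$ of $L$ is positive
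and
\begin{equation}\label{griffiths}
\eps_1\,\omega\ts\Id_E\leq\Theta^E\leq\eps_2\,\omega\ts\Id_E
\end{equation}
in Griffiths' sense. We add the word \emph{strictly} if the two
inequalities are not both identities. This amounts to $\eps_1<\eps_2$.
\end{definition}

The result to be proved is the following.

\begin{theorem}[{Liu--Yang \cite[Theorem 1.4]{LY}}]\label{main}
Suppose that $E$ is strictly $(\eps_1,\eps_2)$-bounded by an ample line
bundle $L$. Let $k\geq0$ and $m$ be integers with $m+(r+k)\eps_1>0$, and
put $F=S^kE\ts\det E\ts L^m$. Then
\[
H^{p,q}(X,F)=H^{q,p}(X,F)=0
\]
for all $p,q\geq1$ with
\begin{equation}\label{range}
\min\left\{\frac{n-q}{p},\frac{n-p}{q}\right\}
\leq\frac{m+(r+k)\eps_1}{m+(r+k)\eps_2}.
\end{equation}
Moreover, $F$ is Nakano-positive and dual-Nakano-positive, and
$H^{n,q}(X,F)=H^{q,n}(X,F)=0$ for $q\geq1$.
\end{theorem}

The proof has two steps. An eigenvector of the Nakano curvature operator
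of $F$ gives a divergence-free vector field on $\C^r$. Its flux through
the unit sphere is zero, which places the eigenvalue between
$m+(r+k)\eps_1$ and $m+(r+k)\eps_2$ (Lemma \ref{eigen}). With these
bounds, the Bochner formula is a sum of nonnegative terms (Lemma
\ref{vanish}). Besides the divergence theorem, we quote only the Hodge
theorem, Serre duality and the Bochner--Kodaira--Nakano identity.

\begin{remark}
\begin{enumerate}
\item The proof in \cite{LY} is the only earlier one we know. It
evaluates the integrals of all monomials over $\P^{r-1}$, matches them
with the multi-index curvature components of $S^kE\ts\det E$, applies the
eigenvalue estimate for line bundles under the integral sign, and
compares weighted averages of the extreme eigenvalues. Here no integral
is evaluated, and we never choose a basis of $S^kE$ or compute an inner
product in it.

\item When equality holds in \eqref{range}, the proof in \cite{LY} relies
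on a strict inequality between those averages, which can fail at every
point (Example \ref{edge}). Lemma \ref{vanish} includes this case.

\item The bounds in Lemma \ref{eigen} are not new, since they follow from
the integral formula of \cite{LSY,LY}; our contribution is the way they
are obtained. Treating elements of $S^kE\ts\det E$ as polynomials and
integrating along the fibres is an idea found in those papers and in
Berndtsson's work \cite{B}. The lemma is also akin to Berezin's bound for
an operator in terms of its contravariant symbol \cite{Be}. Formula
\eqref{term} below is a rearrangement of the classical one in
\cite[Chapter VII, \S7]{D}. Its first term appears in the same operator
form in \cite{WY}.
\end{enumerate}
\end{remark}

As an application, one recovers the following statement.

\begin{corollary}[{\cite[Theorem 1.6]{LY}}]\label{gg}
Let $E$ be globally generated, $L$ ample and $k,m\geq1$. Then
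$F=S^kE\ts(\det E)^m\ts L$ is Nakano-positive and dual-Nakano-positive,
and $H^{p,q}(X,F)=0$ for all $p,q\geq1$ with
\[
\min\left\{\frac{n-q}{p},\frac{n-p}{q}\right\}\leq\frac{m-1}{m-1+r+k}.
\]
\end{corollary}

\section{Background material}

Fix a K\"ahler form $\omega$ on $X$. Let $F$ be a Hermitian holomorphic
vector bundle with Chern connection $D=D'+D''$, acting on $F$-valued
forms, and curvature $\Theta=\Theta^F=\sq D^2$. (The customary factor
$1/2\pi$ would not affect Definition \ref{bounded}.) At a given point,
choose coordinates in which
\[
\omega=\sq\sum_i dz^i\wedge d\bar z^i,\qquad
\Theta=\sq\sum_{i,j}R_{i\bar j}\,dz^i\wedge d\bar z^j .
\]
The $R_{i\bar j}$ are endomorphisms of the fibre with
$R_{i\bar j}^*=R_{j\bar i}$.

\begin{definition}
The \emph{Nakano operator} $N=N_F$ is the Hermitian endomorphism of
$T^{1,0}X\ts F$ given, on $n$-tuples $f=(f_1,\dots,f_n)$ of vectors in
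the fibre, by
\[
(Nf)_j=\sum_iR_{i\bar j}f_i .
\]
The bundle $F$ is \emph{Nakano-positive} if $N_F>0$, and
\emph{dual-Nakano-positive} if $N_{F^*}<0$.
\end{definition}

The same formula defines $N$ on $n$-tuples of $F$-valued forms. This only
tensors $N$ with an identity operator, so its eigenvalues do not change.

Let $\Lambda$ be the adjoint of $\omega\wedge\,$. By the Hodge theorem,
$H^{p,q}(X,F)$ is the kernel of $\Delta''$ on $(p,q)$-forms. By Serre
duality, it is dual to $H^{n-p,n-q}(X,F^*)$. The Bochner--Kodaira--Nakano
identity states that
\begin{equation}\label{BKN}
\Delta''=D'D'^*+D'^*D'+[\Theta,\Lambda].
\end{equation}
For these facts see \cite[Chapters VI and VII]{D}.

To write out the last term, let $\theta_i$ and $\theta_{\bar i}$ be
exterior multiplication by $dz^i$ and $d\bar z^i$, with adjoints $I_i$
and $I_{\bar i}$. These operators anticommute, except that
$\theta_iI_i+I_i\theta_i=\theta_{\bar i}I_{\bar i}+I_{\bar i}\theta_{\bar i}=1$.
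We have
\begin{equation}\label{ops}
\Theta=-\sq\sum_{i,j}\theta_{\bar j}R_{i\bar j}\theta_i,\quad
\Theta^*=\sq\sum_{i,j}I_jR_{i\bar j}I_{\bar i},\quad
\Lambda=\sq\sum_jI_jI_{\bar j},
\end{equation}
and therefore
\[
[\Theta,\Lambda]
=\sum_{i,j}R_{i\bar j}(\theta_iI_j-I_{\bar i}\theta_{\bar j})
=\sum_{i,j}R_{i\bar j}(\theta_{\bar j}I_{\bar i}-I_j\theta_i).
\]
For an $F$-valued $(p,q)$-form $u$, define $n$-tuples $x$ and $y$ by
$x_i=I_{\bar i}u$ and $y_i=\theta_iu$. Then
\begin{equation}\label{term}
\begin{gathered}
\la[\Theta,\Lambda]u,u\ra=\la Nx,x\ra-\la Ny,y\ra,\\
|x|^2=q|u|^2,\qquad |y|^2=(n-p)|u|^2 .
\end{gathered}
\end{equation}
With $\omega$ in place of $\Theta$, the same computation gives the usual
identity
\begin{equation}\label{lefschetz}
|\Lambda u|^2-|\omega\wedge u|^2=(p+q-n)|u|^2 .
\end{equation}

\section{Curvature bounds and vanishing theorems}

We first locate the eigenvalues of the Nakano operator. No sign condition
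on $\eps_1$, $\eps_2$ or $m$ is needed for this.

\begin{lemma}\label{eigen}
Assume \eqref{griffiths} with $\omega=\Theta^L>0$, and give
$F=S^kE\ts\det E\ts L^m$ the induced metric. Then
\[
m+(r+k)\eps_1\leq N_F\leq m+(r+k)\eps_2 .
\]
\end{lemma}

\begin{proof}
Fix a point of $X$ and an orthonormal basis $e_1,\dots,e_r$ of $E$ there.
Writing $W_\alpha$ for $e_\alpha$, we identify the fibre of $F$ with the
space of homogeneous polynomials of degree $k$ in $W\in\C^r$. An
endomorphism $A\colon e_\alpha\mapsto\sum_\beta A_{\alpha\bar\beta}e_\beta$
acts on $S^kE$ as a derivation and on $\det E$ by its trace. Its action
on $S^kE\ts\det E$ is thus a divergence:
\begin{equation}\label{action}
g\longmapsto
\sum_{\alpha,\beta}A_{\alpha\bar\beta}W_\beta\frac{\p g}{\p W_\alpha}
+(\operatorname{tr}A)g
=\sum_{\alpha,\beta}\frac{\p}{\p W_\alpha}
\bigl(A_{\alpha\bar\beta}W_\beta\,g\bigr).
\end{equation}
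In particular $\Id_E$ acts as $r+k$. The curvature component
$R^F_{i\bar j}$ is the action of $R^E_{i\bar j}$, plus $m\delta_{ij}$.

Let $f=(f_1,\dots,f_n)\neq0$ be an eigenvector of $N_F$. Its eigenvalue
is real, and we write it as $m+(r+k)c$. Put
\[
B_{i\bar j\alpha\bar\beta}
=\la R^E_{i\bar j}e_\alpha,e_\beta\ra-c\,\delta_{ij}\delta_{\alpha\beta}.
\]
By \eqref{action}, the eigenvalue equation reads
\[
\sum_{i,\alpha,\beta}\frac{\p}{\p W_\alpha}
\bigl(B_{i\bar j\alpha\bar\beta}W_\beta f_i\bigr)=0,
\qquad j=1,\dots,n.
\]
Multiply by the antiholomorphic function $\bar{f_j}$, which commutes with
$\p/\p W_\alpha$, sum over $j$, and integrate over the unit ball. The
divergence theorem, in the form
$\int_{|W|<1}\p g/\p W_\alpha\,dV=\frac12\int_{|W|=1}g\,\bar W_\alpha\,d\sigma$
for smooth $g$, gives
\begin{equation}\label{flux}
\int_{|W|=1}\ \sum_{i,j,\alpha,\beta}
B_{i\bar j\alpha\bar\beta}\,f_i\bar{f_j}\,\bar W_\alpha W_\beta\,d\sigma=0 .
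\end{equation}
Apply \eqref{griffiths} to the tangent vector $\sum f_i(W)\,\p/\p z^i$
and the unit vector $\sum\bar W_\alpha e_\alpha$. It shows that the
integrand lies between $(\eps_1-c)\sum|f_i(W)|^2$ and
$(\eps_2-c)\sum|f_i(W)|^2$. Being homogeneous, $f$ does not vanish
identically on the sphere. Hence \eqref{flux} forces
$\eps_1\leq c\leq\eps_2$.
\end{proof}

The second lemma holds for every Hermitian holomorphic vector bundle $F$
on a compact K\"ahler manifold $(X,\omega)$.

\begin{lemma}\label{vanish}
Suppose that $a\leq N_F\leq b$ on $X$, with nonzero real constants $a,b$.
If $qa\geq(n-p)b$ and $p+q\neq n$, then $H^{p,q}(X,F)=0$.
\end{lemma}

\begin{proof}
Let $u$ be a harmonic $(p,q)$-form, so that $D''u=0$ and $D''^*u=0$. By
\eqref{BKN} and \eqref{term},
\begin{align*}
0={}&\|D'u\|^2+\|D'^*u\|^2+\bigl(qa-(n-p)b\bigr)\|u\|^2\\
&+\int_X\la(N-a)x,x\ra\,\frac{\omega^n}{n!}
+\int_X\la(b-N)y,y\ra\,\frac{\omega^n}{n!}.
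\end{align*}
All five terms are nonnegative, so they all vanish. Thus $Du=0$ and
$D^*u=0$. Since $N-a$ and $b-N$ are semipositive, also $Nx=ax$ and
$Ny=by$ at every point. Substituting these in \eqref{ops}, we get
\[
b\,\omega\wedge u=\Theta u=\sq D^2u=0,\qquad
a\,\Lambda u=\Theta^*u=-\sq(D^*)^2u=0 .
\]
Now \eqref{lefschetz} gives $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\omega=\Theta^L$ as the K\"ahler form, and set $a=m+(r+k)\eps_1$
and $b=m+(r+k)\eps_2$. Then $0<a<b$. The dual metric on $E^*$ satisfies
\eqref{griffiths} with constants $(-\eps_2,-\eps_1)$. Moreover
$F^*=S^kE^*\ts\det E^*\ts L^{-m}$ as Hermitian holomorphic bundles, when
symmetric powers are viewed as bundles of symmetric tensors. Lemma
\ref{eigen}, applied to $(E,m)$ and to $(E^*,-m)$, yields
\[
0<a\leq N_F\leq b,\qquad -b\leq N_{F^*}\leq-a<0 .
\]
In particular $F$ is Nakano-positive and dual-Nakano-positive.

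Let $1\leq p,q\leq n$ satisfy \eqref{range}. Both this hypothesis and the
conclusion are symmetric in $p$ and $q$, so we may assume
$qa\geq(n-p)b$. As $a<b$, this implies $p+q>n$, and Lemma \ref{vanish}
gives $H^{p,q}(X,F)=0$. The same inequality can be written
$(n-p)(-b)\geq q(-a)$, which is the condition of Lemma \ref{vanish} for
$F^*$ in bidegree $(n-q,n-p)$. Hence
\[
H^{q,p}(X,F)\cong H^{n-q,n-p}(X,F^*)^*=0 .
\]
The last assertion of the theorem is the case $p=n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gg}]
We argue essentially as in \cite{LY}. Being a quotient of a trivial
bundle, $E$ has a Griffiths-semipositive metric. A semipositive matrix is
at most its trace, so $0\leq\Theta^E\leq\Theta^{\det E}\ts\Id_E$. If
$m\geq2$, then $E$ is strictly $(0,\frac1{m-1})$-bounded by
$L'=(\det E)^{m-1}\ts L$, and Theorem \ref{main} applies to
$F=S^kE\ts\det E\ts L'$. If $m=1$, only $p=n$ or $q=n$ has to be
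considered. By compactness $E$ is strictly $(0,C)$-bounded by $L$ for
large $C$, and the last sentence of Theorem \ref{main} applies.
\end{proof}

\section{Examples}

The first example shows that the factor $r+k$ in Lemma \ref{eigen} is
attained.

\begin{example}
Let $X=\P^n$, $L=\sO(1)$ and $E=T^*\P^n\ts L$, with the Fubini--Study
metrics. Then
$\la R^E_{i\bar j}e_\alpha,e_\beta\ra=-\delta_{i\alpha}\delta_{j\beta}$,
so $E$ is $(-1,0)$-bounded by $L$. By \eqref{action},
\[
(N_Ff)_j=mf_j-\sum_i\frac{\p}{\p W_i}(W_jf_i).
\]
Let $k\geq1$ and $f_i=W_ig$, with $g\neq0$ homogeneous of degree $k-1$.
Euler's identity gives $N_Ff=(m-n-k)f$, and this eigenvalue is the lower
bound in the lemma.
\end{example}

The second example shows why the proof of Lemma \ref{vanish} uses the
equations $D'u=0$ and $D'^*u=0$. When equality holds in \eqref{range},
the curvature term may be degenerate everywhere.

\begin{example}\label{edge}
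Let $X=(\P^1)^3$, $L=\sO(1,1,1)$ and $E=\sO(0,0,1)$, with the product
metrics. Then $E$ is strictly $(0,1)$-bounded by $L$. For $k=1$ and $m=2$
we have $F=\sO(2,2,4)$, and $(p,q)=(2,2)$ gives equality in
\eqref{range}. At any point, and for any vector $e$ in the fibre of $F$,
the form
\[
u=dz^1\wedge dz^2\wedge d\bar z^1\wedge d\bar z^2\ts e
\]
satisfies $\la[\Theta,\Lambda]u,u\ra=(2+2-4)|u|^2=0$. The ratio called
$K_1/K_n$ in the proof of \cite[Theorem 3.6]{LY} is identically $1/2$
here, whereas that proof requires it to exceed $1/2$ somewhere. The
conclusion $H^{2,2}(X,F)=0$ is of course true, by Lemma \ref{vanish} or by
the Kodaira--Akizuki--Nakano theorem.
\end{example}

\begin{thebibliography}{99}

\bibitem{Be} F.~A.~Berezin,
{\em Covariant and contravariant symbols of operators}.
Math. USSR-Izv., \textbf{6} (1972), 1117--1151.

\bibitem{B} B.~Berndtsson,
{\em Curvature of vector bundles associated to holomorphic fibrations}.
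Ann. of Math. (2), \textbf{169} (2009), 531--560.

\bibitem{D} J.-P.~Demailly,
{\em Complex analytic and differential geometry}.
Online book, Institut Fourier, Grenoble.

\bibitem{D1} J.-P.~Demailly,
{\em Vanishing theorems for tensor powers of an ample vector bundle}.
Invent. Math., \textbf{91} (1988), 203--220.

\bibitem{DS} J.-P.~Demailly and H.~Skoda,
{\em Relations entre les notions de positivit\'e de P.~A.~Griffiths et de
S.~Nakano pour les fibr\'es vectoriels}.
S\'eminaire Lelong--Skoda 1978/79, Lecture Notes in Math., \textbf{822},
Springer, (1980), 304--309.

\bibitem{Le} J.~Le Potier,
{\em Annulation de la cohomologie \`a valeurs dans un fibr\'e vectoriel
holomorphe positif de rang quelconque}.
Math. Ann., \textbf{218} (1975), 35--53.

\bibitem{LSY} K.~Liu, X.~Sun and X.~Yang,
{\em Positivity and vanishing theorems for ample vector bundles}.
J.~Algebraic Geom., \textbf{22} (2013), 303--331.

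\bibitem{LY} K.~Liu and X.~Yang,
{\em Effective vanishing theorems for ample and globally generated vector
bundles}. Comm. Anal. Geom., \textbf{23} (2015), 797--818.
arXiv:1303.3301.

\bibitem{M} L.~Manivel,
{\em Vanishing theorems for ample vector bundles}.
Invent. Math., \textbf{127} (1997), 401--416.

\bibitem{WY} M.~Wang and X.~Yang,
{\em Weitzenb\"ock--Bochner--Kodaira formulas with quadratic curvature
terms}. arXiv:2509.00468.

\end{thebibliography}
\end{document}
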